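\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\FP}{{\rm FP}_\infty}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\ot{\otimes}
\def\ol{\overline}
\def\ul{\underline}

\begin{document}
\title[A converse to the Galois Coring Structure Theorem]{A converse to the Galois Coring Structure Theorem: the Grothendieck categories that are categories of comodules}
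\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Galois Coring Structure Theorem describes the comodules over a Galois coring. We solve the inverse problem, in which a Grothendieck category is given without a base ring or a fibre functor. Such a category is the category of comodules over a flat coring if and only if it satisfies AB6 and has a Godement functor. Over a field, it comes from a flat Galois coring if and only if it satisfies AB6 and products are exact on a coresolving class closed under products and direct limits. It is the category of descent data of a flat algebra morphism if and only if it has a generator of type $\FP$. In particular, every locally coherent category over a field is the category of comodules over an infinite comatrix coring. We also construct a flat coring whose category of comodules does not come from any flat Galois coring.
\end{abstract}

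\maketitle

\section*{Introduction}
Descent data for a ring morphism $B\to A$ are the comodules over Sweedler's coring $A\ot_BA$. Starting from this fact, Brzezi\'nski \cite{Br} and Wisbauer \cite{W} developed a Galois theory for corings. El Kaoutit and G\'omez Torrecillas \cite{EG1} extended it to comatrix corings $\Sigma^*\ot_T\Sigma$, where $\Sigma$ is a comodule over an $A$-coring $\Cc$, finitely generated and projective over $A$, and $T=\End^\Cc(\Sigma)$. The central result is the Galois Coring Structure Theorem. In the form given by Caenepeel, De Groot and Vercruysse \cite[Theorem 3.8]{CDV}, it states that $(\Cc,\Sigma)$ is Galois with $\Sigma$ flat over $T$ if and only if $\Cc$ is flat and $\Sigma$ generates the category $\Mm^\Cc$ of comodules. The finiteness condition on $\Sigma$ was later relaxed, first to direct sums \cite{EG2}, and then to modules over firm rings \cite{GTV}.

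In this paper we determine the categories to which this theory applies. The question also has a geometric meaning. For Kontsevich and Rosenberg \cite{KR}, a noncommutative space with a flat affine cover is given by a coring. In noncommutative projective geometry \cite{AZ}, a space is given by a Grothendieck category, and no cover is provided.

For related classes of categories the answer is classical. By the Gabriel--Popescu Theorem \cite{GP}, every Grothendieck category is a localization of a module category. Roos \cite{Ro} showed that the localizations defined by idempotent ideals are characterized by the axioms AB4* and AB6. Takeuchi \cite{Ta} characterized the categories of comodules over coalgebras over a field. For corings, there are recognition theorems based on Beck's Theorem, see \cite{GT,Sch}, but they assume that the ring $A$ and the fibre functor to $\Mm_A$ are already given. The closest existence results that we know are those of Ph\`ung H\^o Hai \cite{Hai} and Szlach\'anyi \cite{Sz}, who construct fibre functors on certain monoidal categories. Here the ring and the functor have to be produced from exactness properties alone.

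In Section~\ref{se:1}, we introduce these properties. The axiom AB6 says that products distribute over direct limits. A class of objects is called acyclic if a product of epimorphisms with kernels in the class is an epimorphism. A Godement functor embeds every object into a member of an acyclic class, in a way that is exact and preserves direct sums. A Roos class is an acyclic class that contains the injective objects and is closed under extensions, cokernels of monomorphisms, products and direct limits.

Our categories need not have finitely presented objects, so in Section~\ref{se:2} we put a finiteness condition on morphisms. The small morphisms defined there combine the compact morphisms of continuous categories \cite{JJ,ALR,Ef} with the projective effacements used by Roos. The main point is that every small morphism is a composite of two small morphisms.

In Section~\ref{se:3}, we prove that \emph{a Grothendieck category is the category of comodules over a flat coring if and only if it satisfies AB6 and has a Godement functor} (Theorem~\ref{th:flat}). This holds over any commutative ground ring. For corings that are not flat, we only show that AB6 is necessary.

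Section~\ref{se:4} contains the main result, in which no functor is given at all. \emph{A Grothendieck category over a field is the category of comodules over a flat Galois coring if and only if it satisfies AB6 and has a Roos class} (Theorem~\ref{th:main}). Galois corings are understood in the wide sense of Definition~\ref{de:galois}. Roos' axioms are the special case where the class of all objects is a Roos class. The result applies, for instance, to sheaves on locally compact spaces.

In Section~\ref{se:5}, we return to finitely generated projective comodules. The pairs $(\Mm^\Cc,\Sigma)$ of the Structure Theorem turn out to be exactly the Grothendieck categories with a generator of type $\FP$, and each of them is a category of descent data. Allowing families of generators, we obtain all locally coherent categories over a field, including the noetherian noncommutative projective schemes.

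The examples in Section~\ref{se:6} show that Theorems~\ref{th:flat} and \ref{th:main} describe different classes of categories, that AB6 alone is not sufficient, and that Theorem~\ref{th:main} fails over $\ZZ$.

\section{Preliminary results}\label{se:1}
Throughout, $k$ is a commutative ring. Rings are unital $k$-algebras, and bimodules, categories and functors are $k$-linear. The letter $\Gg$ denotes a Grothendieck category. Direct systems are indexed by directed sets. Every direct system $(N_j)$ in $\Gg$ embeds in a direct system of injective objects: choose injective objects $I_m\supset N_m$, and take $\prod_{m\geq j}I_m$, with the projections as transition maps.

We use the Gabriel--Popescu Theorem \cite{GP} in the following form. If $\Sigma$ is a generator of $\Gg$ and $T=\End(\Sigma)$, then $\bullet\ot_T\Sigma:\ \Mm_T\to\Gg$ is exact, and the evaluation $\Hom(\Sigma,N)\ot_T\Sigma\to N$ is an isomorphism for all $N$.

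Our reference for corings is \cite{BW}. For an $A$-coring $\Cc$, the forgetful functor $U:\ \Mm^\Cc\to\Mm_A$ has the right adjoint $R=\bullet\ot_A\Cc$. Colimits of comodules are computed in $\Mm_A$, so $R$ preserves both limits and colimits. Every comodule $N$ has a natural presentation as a kernel in $\Mm^\Cc$,
\begin{equation}\label{eq:pres}
0\to N\to RUN\to RURUN.
\end{equation}
We call $\Cc$ \emph{flat} if it is flat as a left $A$-module. Then $\Mm^\Cc$ is a Grothendieck category and $U$ is exact. Hence $R$ is exact and preserves injective objects, and we have natural isomorphisms
\begin{equation}\label{eq:ext}
\Ext^n(X,RM)\cong\Ext^n_A(UX,M)\qquad(n\geq0).
\end{equation}
The next Lemma is well known, see for example \cite{GT}.

\begin{lemma}\label{le:beck}
Let $U:\ \Gg\to\Mm_A$ be a faithful exact functor with a right adjoint $R$ that preserves colimits. Then $\Cc=UR(A)$ is a flat $A$-coring, and there is an equivalence $\Gg\simeq\Mm^\Cc$ under which $U$ becomes the forgetful functor.
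\end{lemma}

\begin{proof}
$U$ is comonadic by Beck's Theorem \cite[VI.7]{ML}. The comonad $UR$ is exact and preserves colimits. By the Eilenberg--Watts Theorem, it is of the form $\bullet\ot_A\Cc$ for a flat coring $\Cc$.
\end{proof}

We say that $\Gg$ satisfies \emph{AB6} if, for every family of direct systems $(N_{ij})_{j\in\Lambda_i}$, $i\in I$, the canonical morphism
\begin{equation}\label{eq:ab6}
\varinjlim_{(j_i)\in\prod_i\Lambda_i}\ \prod_{i\in I}N_{ij_i}\longrightarrow\prod_{i\in I}\ \varinjlim_{j\in\Lambda_i}N_{ij}
\end{equation}
is an isomorphism. This is the strong form of the axiom, as in \cite{Ef}; Grothendieck's original version only concerns systems of subobjects. Module categories satisfy AB6. As usual, AB4* means that products are exact.

\begin{definition}\label{de:roos}
A class $\Ss$ of objects of $\Gg$ is \emph{acyclic} if every product of epimorphisms with kernels in $\Ss$ is an epimorphism.

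A \emph{Roos class} is an acyclic class that contains the injective objects and is closed under extensions, cokernels of monomorphisms, products and direct limits.

A \emph{Godement functor} is an exact functor $\Phi:\ \Gg\to\Gg$ that preserves direct sums, together with a natural monomorphism $\eta:\ 1_\Gg\to\Phi$, such that the objects $\Phi N$ form an acyclic class.
\end{definition}

The direct summands of the objects of an acyclic class again form an acyclic class. Indeed, if $p:\ Y\to X$ has kernel $N$, then $(p,0):\ Y\oplus N'\to X$ has kernel $N\oplus N'$, and this change does not affect the image of a product. We write $\prod^{(n)}$ for the right derived functors of the product $\Gg^I\to\Gg$.

\begin{proposition}\label{pr:nec}
Let $\Cc$ be an $A$-coring.
\begin{enumerate}
\item If $\Mm^\Cc$ is a Grothendieck category, then it satisfies AB6.
\item If $\Cc$ is flat, then $\Phi=RU$ is a Godement functor on $\Mm^\Cc$.
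\item If $\Cc$ is flat and every $N_i$ is a direct limit of injective comodules, then $\prod^{(n)}_iN_i=0$ for all $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Both sides of \eqref{eq:ab6} are left exact in the family $(N_{ij})$. The morphism is an isomorphism for families of the form $(RM_{ij})$, because $R$ preserves products and direct limits. The general case follows from \eqref{eq:pres}.

2) Take injective resolutions $I_i^\bullet$ of $A$-modules $M_i$. Then $RI_i^\bullet$ is an injective resolution of $RM_i$, and $\prod_iRI_i^\bullet=R(\prod_iI_i^\bullet)$ is exact in positive degrees. Thus $\prod^{(n)}_iRM_i=0$ for $n\geq1$. In particular, the comodules $RM$ form an acyclic class. The other conditions are clear, with the coaction as $\eta$.

3) The standard complex $0\to N\to\Phi N\to\Phi^2N\to\cdots$ is exact, since $U$ makes it contractible. By the proof of 2), we have $\prod^{(n)}_iN_i\cong H^n(\prod_i\Phi^{\bullet+1}N_i)$. If $N_i=\varinjlim_jE_{ij}$ with $E_{ij}$ injective, then 1) shows that this is the direct limit of the objects $\prod^{(n)}_iE_{ij_i}=0$.
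\end{proof}

\section{Small morphisms}\label{se:2}
In this Section, $\Gg$ satisfies AB6 and $\Ss$ is a fixed Roos class. We also fix a generator $G$ and a set $\Aa$ of representatives of the quotients of the objects $G^n$, $n\in\NN$. Every object is the directed union of its subobjects that are isomorphic to a member of $\Aa$.

\begin{definition}\label{de:small}
A \emph{cover} of $X\in\Gg$ is a direct system $(Y_j)$ with compatible morphisms $Y_j\to X$, such that $\varinjlim Y_j\to X$ is an epimorphism with kernel in $\Ss$. A morphism $f:\ P\to X$ is \emph{small} if, for every cover $(Y_j)$ of $X$, it factors through one of the morphisms $Y_j\to X$.
\end{definition}

The pullback of a cover along any morphism is a cover, because direct limits are exact. Consequently the small morphisms form an ideal: they are closed under sums, and under composition with arbitrary morphisms on either side.

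Let $(Y_{ij})_{j\in\Lambda_i}$, $i\in I$, be a family of covers of $X$. Its \emph{fibre product} is the direct system indexed by $\prod_i\Lambda_i$ with members
$$X\times_{X^I}\prod_iY_{ij_i},$$
where $X\to X^I$ is the diagonal. By AB6, its limit is $X\times_{X^I}\prod_i\varinjlim_jY_{ij}$. This object maps onto $X$, since $\Ss$ is acyclic, and the kernel is a product of objects of $\Ss$. So the fibre product is again a cover.

The second part of the next Lemma is modelled on the interpolation property of continuous categories \cite{JJ}.

\begin{lemma}\label{le:int}
With notation as above, we have the following properties.
\begin{enumerate}
\item Every $X\in\Gg$ has a cover $(Y_j)$ such that all $Y_j$ are in $\Aa$ and all morphisms $Y_j\to X$ are small.
\item Every small morphism $P\to X$ is a composite of small morphisms $P\to Q\to X$, with $Q\in\Aa$.
\end{enumerate}
\end{lemma}

\begin{proof}
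1) To a cover of $X$, attach the set of all morphisms $Q\to X$, with $Q\in\Aa$, that factor through one of its members. These are subsets of a fixed set, so we can choose a set of covers that realizes all of them. Let $(Y'_j)$ be the fibre product of the chosen covers. Then every morphism $Q\to X$, with $Q\in\Aa$, that factors through some $Y'_j$ is small.

Now consider the pairs $(j,Q)$, where $Q$ is a subobject of $Y'_j$ isomorphic to a member of $\Aa$. Put $(j,Q)\leq(j',Q')$ if $j\leq j'$ and the transition map takes $Q$ into $Q'$. The objects $Q$ form a direct system with the same limit as $(Y'_j)$, and this is the required cover.

2) Let $(Y_j)_{j\in\Lambda}$ be a cover of $X$ as in 1). For each $m\in\Lambda$, let $(Z_{ml})_{l\in L_m}$ be a cover of $Y_m$ as in 1). For $j\in\Lambda$ and $l=(l_m)\in L=\prod_mL_m$, put
$$W_{jl}=Y_j\times_{\prod_{m\geq j}Y_m}\ \prod_{m\geq j}Z_{ml_m}.$$
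This is a direct system indexed by $\Lambda\times L$. For $j\leq j'$, the transition map is given by $Y_j\to Y_{j'}$ and the projection onto the factors with $m\geq j'$.

For fixed $j$, the system $(W_{jl})_l$ is a cover of $Y_j$. Up to redundant indices, it is the fibre product of the pullbacks to $Y_j$ of the covers $(Z_{ml})_l$, $m\geq j$. Since $\Ss$ is closed under direct limits, it follows that $\varinjlim_{j,l}W_{jl}\to\varinjlim_jY_j$ is an epimorphism with kernel in $\Ss$. Since $\Ss$ is closed under extensions, $(W_{jl})$ is a cover of $X$.

A small morphism $P\to X$ therefore factors through some $W_{jl}$, and hence as $P\to Z_{jl_j}\to Y_j\to X$. The last two morphisms are small, and we can take $Q=Y_j$.
\end{proof}

In particular, every object $X$ is the sum of the images of the small morphisms $Q\to X$ with $Q\in\Aa$.

\begin{lemma}\label{le:comp}
Let $f:\ P\to X$ be small, and let $N=\varinjlim N_j$.
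\begin{enumerate}
\item For every $g:\ X\to N$, the morphism $gf$ factors through some $N_j$.
\item If $g:\ X\to N_j$ becomes zero in $N$, then $gf$ becomes zero in some $N_{j'}$.
\item The map $\Ext^n(f,S)$ is zero, for all $S\in\Ss$ and $n\geq1$.
\item For every $\alpha\in\Ext^1(X,N)$, the class $f^*\alpha$ comes from some $\Ext^1(P,N_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) $gf$ is small, and $(N_j)$ is a cover of $N$.

2) The kernels of the morphisms $X\to N_{j'}$, $j'\geq j$, form a cover of $X$.

3) An extension of $X$ by $S$ is a cover with one member. Hence $f$ lifts to it, which settles the case $n=1$. The general case follows by dimension shifting, since $E/S\in\Ss$ for every injective $E\supset S$.

4) Take a direct system of exact sequences $0\to N_j\to E_j\to C_j\to0$ with $E_j$ injective. Its limit $0\to N\to E\to C\to0$ has $E\in\Ss$. Write $f=f_1f_2$ with $f_1:\ Q\to X$ and $f_2:\ P\to Q$ small. By 3), we have $f_1^*\alpha=\partial g$ for some $g:\ Q\to C$, where $\partial$ is the connecting map. By 1), $gf_2$ comes from some $g_j:\ P\to C_j$. Then $f^*\alpha$ is the image of $\partial g_j\in\Ext^1(P,N_j)$.
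\end{proof}

We call $N\in\Gg$ \emph{soft} if $\Ext^1(f,N)=0$ for every small morphism $f$. The objects of $\Ss$ are soft, by Lemma~\ref{le:comp}(3).

\begin{lemma}\label{le:soft}
The soft objects form an acyclic class. If every small morphism $Q\to N$ with $Q\in\Aa$ factors through an injective object, then $N$ is soft.
\end{lemma}

\begin{proof}
Let $Y_i\to X_i$ be epimorphisms with soft kernels. Each component of a small morphism $Q\to\prod_iX_i$ lifts to $Y_i$, so the morphism lifts to $\prod_iY_i$. By Lemma~\ref{le:int}(1), $\prod_iY_i\to\prod_iX_i$ is an epimorphism.

For the second statement, take a cover $(Y_j)$ of $N$ as in Lemma~\ref{le:int}(1), with exact sequence $0\to S\to\varinjlim Y_j\to N\to0$. Let $f:\ P\to X$ be small and $\alpha\in\Ext^1(X,N)$. Write $f=f_1f_2$ with $f_1:\ Q\to X$ and $f_2$ small. Since $\Ext^2(f_1,S)=0$, the class $f_1^*\alpha$ comes from $\Ext^1(Q,\varinjlim Y_j)$. By Lemma~\ref{le:comp}(4), $f^*\alpha$ comes from some $\Ext^1(P,Y_j)$. But $Y_j\to N$ factors through an injective object, so $f^*\alpha=0$.
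\end{proof}

We can now construct a functor that behaves like the sections of a sheaf over a compact set.

\begin{proposition}\label{pr:gamma}
There exist an object $P\in\Gg$, a functor $\Gamma:\ \Gg\to\Mm_k$ and a natural transformation $\theta:\ \Gamma\to\Hom(P,\bullet)$ with the following properties.
\begin{enumerate}
\item $\Gamma$ is left exact and preserves direct limits.
\item $\Gamma$ is exact on short exact sequences whose first term is soft.
\item Every small morphism $Q\to N$ with $Q\in\Aa$ factors through $\theta(x):\ P\to N$, for some $x\in\Gamma N$. In particular, $N$ is the sum of the images of the $\theta(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f:\ Q_f\to X_0$ be a small morphism between objects of $\Aa$. Starting from $f_0=f$, we use Lemma~\ref{le:int}(2) to choose small morphisms $f_n:\ Q_f\to X_n$ and $u_n:\ X_{n+1}\to X_n$ with $f_n=u_nf_{n+1}$. Put
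$$\Gamma_fN=\varinjlim_n\Hom(X_n,N),$$
and let $\theta_f:\ \Gamma_fN\to\Hom(Q_f,N)$ send the class of $g:\ X_n\to N$ to $gf_n$.

The functor $\Gamma_f$ is left exact. It preserves direct limits by Lemma~\ref{le:comp}(1) and (2), applied to the $u_n$. If $N\to N''$ is an epimorphism with soft kernel and $g:\ X_n\to N''$, then $gu_n$ lifts to $N$. So $\Gamma_f$ satisfies (1) and (2).

Now put $\Gamma=\bigoplus_f\Gamma_f$ and $P=\bigoplus_fQ_f$, the sums running over all $f$ as above. For $x\in\Gamma_fN$, let $\theta(x)$ be $\theta_f(x)$ on $Q_f$ and zero on the other summands. By Lemma~\ref{le:int}(2), a small morphism $Q\to N$ with $Q\in\Aa$ has the form $gf$ for one of these $f$. It lies in the image of $\theta_f$, which proves (3).
\end{proof}

\section{Flat corings}\label{se:3}
We begin with the case where products are exact. It is essentially known: it is Roos' Theorem \cite{Ro}, combined with Quillen's idea \cite{Qu} of replacing an idempotent ring by a flat one in the same Morita class; see also \cite{Ka}. Proposition~\ref{pr:gamma} leads to a short proof.

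\begin{proposition}\label{pr:roos}
Let $\Hh$ be a Grothendieck category satisfying AB4* and AB6. Then there are a ring $A$ and a faithful exact functor $\Hh\to\Mm_A$ with a right adjoint that preserves colimits.
\end{proposition}

\begin{proof}
The class of all objects is a Roos class, and every object is soft. The functor $\Gamma$ of Proposition~\ref{pr:gamma} is then exact and preserves colimits. It is faithful, since $\Gamma N=0$ implies $N=0$. Put $B=\Gamma P$, and define
$$xb=\Gamma(\theta(x))(b)\qquad(x\in\Gamma N,\ b\in B).$$
The naturality of $\theta$ gives $\theta(xb)=\theta(x)\theta(b)$, and therefore $(xb)c=x(bc)$. So $B$ is an associative algebra, possibly without unit. Let $A=k\oplus B$ be obtained by adjoining a unit. Then $\Gamma$ is a functor to $\Mm_A$, and $\theta$ gives a ring morphism $A\to\End(P)$.

Let $R_0=\bullet\ot_AP:\ \Mm_A\to\Hh$ be the left adjoint of $\Hom(P,\bullet)$. It preserves colimits, and $\Gamma R_0M\cong M\ot_AB$. We will show that $R_0$ is also right adjoint to $\Gamma$.

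The $A$-linear map $\theta$ corresponds to a natural morphism $\mu_N:\ R_0\Gamma N\to N$. It is an epimorphism by Proposition~\ref{pr:gamma}(3), and $\Gamma\mu_N$ is the multiplication $\Gamma N\ot_AB\to\Gamma N$. Hence $(\Gamma N)B=\Gamma N$ for all $N$. Let $K$ be the kernel of $\mu_N$. For $\sum_ix_i\ot b_i\in\Gamma K$ and $c\in B$, we have
$$\Bigl(\sum_ix_i\ot b_i\Bigr)c=\sum_ix_ib_i\ot c=0.$$
Thus $\Gamma K=(\Gamma K)B=0$, and $\mu_N$ is an isomorphism.

Let $\varepsilon_M:\ M\ot_AB\to M$ be the multiplication. We have seen that $\varepsilon_{\Gamma N}=\Gamma\mu_N$. Also $R_0\varepsilon_M=\mu_{R_0M}$, because the faithful functor $\Gamma$ takes both to the map $m\ot b\ot c\mapsto m\ot bc$. These are the triangular identities for the unit $\mu^{-1}$ and the counit $\varepsilon$.
\end{proof}

The general case will be reduced to this one. We pass to the category of objects equipped with a chosen splitting, in which products become exact. Flatness comes from the fact that such a splitting extends to any injective object containing the given one.

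\begin{proposition}\label{pr:key}
Assume that $\Gg$ satisfies AB6. Let
$$0\to1_\Gg\stackrel{\eta}{\longrightarrow}\Phi\longrightarrow\ol{\Phi}\to0$$
be an exact sequence of endofunctors, and let $\Nn$ be the class of objects $N$ for which $\eta_N$ splits. Suppose that
\begin{enumerate}
\item $\Phi$ preserves direct limits and $\ol{\Phi}$ preserves monomorphisms;
\item $\Phi$ is exact on short exact sequences whose first term is in $\Nn$;
\item $\Nn$ is acyclic.
\end{enumerate}
Then there are a flat $A$-coring $\Cc$ and an equivalence $\Gg\simeq\Mm^\Cc$ under which every comodule $M\ot_A\Cc$ corresponds to an object of $\Nn$.
\end{proposition}

\begin{proof}
Let $\Hh$ be the category of pairs $(N,r)$, where $r:\ \Phi N\to N$ satisfies $r\eta_N=1_N$. A morphism $(N,r)\to(N',r')$ is a morphism $g:\ N\to N'$ with $gr=r'\Phi(g)$. The forgetful functor $V:\ \Hh\to\Gg$ is faithful, reflects isomorphisms and takes values in $\Nn$. It creates limits, and by (1) it creates direct limits. In particular, $\Hh$ has direct sums.

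We next construct cokernels. Let $g$ be as above, with kernel $K$, image $I$ and cokernel $C$ in $\Gg$. The object $K$ underlies an object of $\Hh$, so $K\in\Nn$. By (2), $\Phi I=\Phi N/\Phi K$, and $r$ induces a left inverse of $\eta_I$. The inclusion $I\to N'$ is a morphism in $\Hh$, because $\Phi N\to\Phi I$ is an epimorphism. Now $I\in\Nn$, so $\Phi C=\Phi N'/\Phi I$, and $r'$ induces a left inverse of $\eta_C$. With this structure, $C$ is the cokernel of $g$ in $\Hh$. It follows that $\Hh$ is abelian and that $V$ is exact. The exactness of direct limits and AB6 are inherited from $\Gg$, and AB4* follows from (3).

To find generators, let $G$ be a generator of $\Gg$, and take $(N,r)\in\Hh$ and $g:\ G\to N$. Let $N_0$ be the image of $g$, and $N_{n+1}$ the image of $\Phi N_n\to\Phi N\to N$. Then $N_n\subset N_{n+1}$, and $\bigcup_nN_n$ is a subobject of $(N,r)$ by (1). Since $N_{n+1}$ is a quotient of $\Phi N_n$, the objects of $\Hh$ obtained in this way fall into a set of isomorphism classes. They generate $\Hh$, so $\Hh$ is a Grothendieck category. By the Special Adjoint Functor Theorem \cite[V.8]{ML}, $V$ has a left adjoint $W$.

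We claim that if $(N,r)\in\Hh$ and $i:\ N\to E$ is a monomorphism into an injective object of $\Gg$, then there is an $r'$ such that $i:\ (N,r)\to(E,r')$ is a morphism in $\Hh$. Let $D$ be the pushout of $\eta_N$ and $i$. We have a commutative diagram with exact rows
$$\begin{matrix}
0&\to&E&\to&D&\to&\ol{\Phi}N&\to&0\\
&&\|&&\downarrow&&\downarrow&&\\
0&\to&E&\to&\Phi E&\to&\ol{\Phi}E&\to&0.
\end{matrix}$$
By (1), $D\to\Phi E$ is a monomorphism. The morphisms $ir$ and $1_E$ define a morphism $D\to E$, and any extension $r':\ \Phi E\to E$ of it has the required property.

If $(N,r)$ is injective in $\Hh$, then the claim shows that $N$ is a direct summand of $E$. So $V$ preserves injective objects, and therefore $W$ is exact. The case $N=0$ of the claim shows that every injective object of $\Gg$ is a value of $V$. Hence $WX\neq0$ for $X\neq0$, and $W$ is faithful.

Finally, let $\Gamma:\ \Hh\to\Mm_A$ be the functor of Proposition~\ref{pr:roos}, with right adjoint $R_0$. Then $\Gamma W$ is faithful and exact. Its right adjoint $VR_0$ preserves colimits and takes values in $\Nn$. We conclude by Lemma~\ref{le:beck}.
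\end{proof}

\begin{theorem}\label{th:flat}
For a Grothendieck category $\Gg$, the following assertions are equivalent.
\begin{enumerate}
\item $\Gg\simeq\Mm^\Cc$, for some ring $A$ and some flat $A$-coring $\Cc$;
\item $\Gg$ satisfies AB6 and has a Godement functor.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$ is contained in Proposition~\ref{pr:nec}.

$\ul{2)\Rightarrow1)}$. A Godement functor $\Phi$ preserves direct limits, and the cokernel $\ol{\Phi}$ of $\eta$ is exact by the Nine Lemma. Every $N\in\Nn$ is a direct summand of $\Phi N$, so $\Nn$ is acyclic. Thus Proposition~\ref{pr:key} applies.
\end{proof}

\section{Galois corings}\label{se:4}
Let $\Cc$ be an $A$-coring, $\Sigma\in\Mm^\Cc$, $T=\End^\Cc(\Sigma)$ and $\Sigma^*=\Hom_A(\Sigma,A)$. The canonical map is
$${\rm can}:\ \Sigma^*\ot_T\Sigma\to\Cc,\qquad{\rm can}(f\ot_Tu)=f(u_{[0]})u_{[1]}.$$
It is the evaluation map of the comodule $\Cc$, if we identify $\Sigma^*$ with $\Hom^\Cc(\Sigma,\Cc)$. We say that a colinear map has \emph{finite rank} if, as an $A$-linear map, it factors through some $A^n$.

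\begin{definition}\label{de:galois}
The comodule $\Sigma$ is \emph{firm} if $T$ has an ideal $J$, consisting of maps of finite rank, such that $J^2=J$ and $J\Sigma=\Sigma$. We call $(\Cc,\Sigma)$ a \emph{flat Galois coring} if $\Cc$ is flat, $\Sigma$ is firm and flat as a left $T$-module, and ${\rm can}$ is bijective.
\end{definition}

Let $\Mm^\Cc_{\rm fgp}$ be the category of comodules that are finitely generated and projective over $A$. Such a comodule is firm, with $J=T$; this is the setting of \cite{EG1,CDV}. A direct sum of such comodules is firm, with $J$ generated by the projections; this is the setting of \cite{EG2}. The comodules considered in \cite{GTV} are firm as well, with $J$ generated by the image of the firm ring that acts on them. In all cases, ${\rm can}$ identifies a Galois coring with a comatrix coring: if $t=\sum_ie_if_i(\bullet)\in J$, then the comultiplication sends $f\ot_Tt(u)$ to $\sum_if\ot_Te_i\ot_Af_i\ot_Tu$.

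The Structure Theorem holds in this generality, compare \cite{CDV,GTV}. We recall the argument.

\begin{proposition}\label{pr:struct}
Let $\Cc$ be a flat coring and $\Sigma$ a firm comodule. Then $(\Cc,\Sigma)$ is a flat Galois coring if and only if $\Sigma$ generates $\Mm^\Cc$.
\end{proposition}

\begin{proof}
If $\Sigma$ is a generator, we apply the Gabriel--Popescu Theorem. Conversely, let $(\Cc,\Sigma)$ be a flat Galois coring and $M\in\Mm_A$. The kernel and the cokernel of
$$M\ot_A\Sigma^*\to\Hom_A(\Sigma,M)\cong\Hom^\Cc(\Sigma,RM)$$
are annihilated by every map of finite rank. As $\Sigma=J\Sigma$ is flat over $T$, this map becomes bijective after tensoring with $\Sigma$. So the evaluation map of $RM$ is identified with the isomorphism $M\ot_A{\rm can}$. By \eqref{eq:pres} and flatness, the evaluation map of every comodule is bijective.
\end{proof}

For an object $\Sigma$ of a Grothendieck category and a direct system $(N_j)$, we have canonical maps of right $\End(\Sigma)$-modules
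\begin{equation}\label{eq:c}
c^n:\ \varinjlim\Ext^n(\Sigma,N_j)\to\Ext^n(\Sigma,\varinjlim N_j)\qquad(n\geq0).
\end{equation}

\begin{lemma}\label{le:null}
Let $\Cc$ be a flat coring, $\Sigma\in\Mm^\Cc$, and $J=J^2$ an ideal of $T$ consisting of maps of finite rank. Then $J$ annihilates the kernels and the cokernels of the maps \eqref{eq:c}.
\end{lemma}

\begin{proof}
Since $J=J^2$, the $T$-modules annihilated by $J$ form a Serre subcategory of $\Mm_T$, closed under direct limits. We work modulo this subcategory.

Every element of $J$ factors through some $A^m$. By \eqref{eq:ext}, it follows that $\Ext^n(\Sigma,RM)$ vanishes for $n\geq1$, and that $c^0$ is an isomorphism for systems of the form $(RM_j)$. By \eqref{eq:pres}, $c^0$ is then an isomorphism for every system. Now put $N'=RUN/N$, which commutes with direct limits in $N$. Then $\Ext^1(\Sigma,N)$ is the cokernel of $\Hom(\Sigma,RUN)\to\Hom(\Sigma,N')$, and $\Ext^{n+1}(\Sigma,N)\cong\Ext^n(\Sigma,N')$ for $n\geq1$. The result follows by induction on $n$.
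\end{proof}

\begin{lemma}\label{le:class}
Let $\Sigma$ be a generator of $\Gg$, and let $J=J^2$ be an ideal of $\End(\Sigma)$ such that $\Sigma$ is the sum of the images of the elements of $J$. If $J$ annihilates the cokernels of all maps \eqref{eq:c}, then
$$\Ss=\{N\in\Gg~|~\Ext^n(\Sigma,N)J=0~\text{for all}~n\geq1\}$$
is a Roos class.
\end{lemma}

\begin{proof}
$\Ss$ contains the injective objects. As $J=J^2$, the long exact sequence shows that $\Ss$ is closed under extensions and cokernels of monomorphisms. For the same reason, the hypothesis on \eqref{eq:c} shows that it is closed under direct limits.

Let $Y_i\to X_i$ be epimorphisms with kernels in $\Ss$. For $g:\ \Sigma\to\prod_iX_i$ and $t\in J$, each component of $gt$ lifts to $Y_i$. The images of the morphisms $gt$ sum to $\prod_iX_i$, so $\Ss$ is acyclic.

Finally, take $N_i\in\Ss$ with injective resolutions $I_i^\bullet$. All objects of cycles of $I_i^\bullet$ are in $\Ss$, so $\prod_iI_i^\bullet$ is an injective resolution of $\prod_iN_i$. Hence $\Ext^n(\Sigma,\prod_iN_i)\cong\prod_i\Ext^n(\Sigma,N_i)$, and $\prod_iN_i\in\Ss$.
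\end{proof}

We now construct a coring from a Roos class. This is the step that requires a field.

\begin{proposition}\label{pr:real}
Let $k$ be a field. Assume that $\Gg$ satisfies AB6, and let $\Ss$ be a Roos class. Then there are a flat $A$-coring $\Cc$ and an equivalence $\Gg\simeq\Mm^\Cc$ under which every small morphism has finite rank.
\end{proposition}

\begin{proof}
Take $P$, $\Gamma$ and $\theta$ as in Proposition~\ref{pr:gamma}, and embed $P$ in an injective object $E$. Since $k$ is a field, the tensor product of a vector space and an object of $\Gg$ is exact in both variables. Let $\Phi N$ be the pushout of
$$N\longleftarrow\Gamma N\ot_kP\longrightarrow\Gamma N\ot_kE,$$
where the left morphism is defined by $\theta$. We obtain a natural exact sequence
$$0\to N\stackrel{\eta_N}{\longrightarrow}\Phi N\longrightarrow\ol{\Phi}N=\Gamma N\ot_k(E/P)\to0.$$

Let us check the conditions of Proposition~\ref{pr:key}. Condition (1) follows from Proposition~\ref{pr:gamma}(1). If $\eta_N$ splits, then every $\theta(x):\ P\to N$ extends to $E$. By Proposition~\ref{pr:gamma}(3) and Lemma~\ref{le:soft}, $N$ is then soft. Condition (3) follows, because the soft objects form an acyclic class. Furthermore, $\Gamma$ and $\ol{\Phi}$ are exact on short exact sequences with soft first term. By the Nine Lemma, so is $\Phi$, and this gives (2).

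We may therefore assume that $\Gg=\Mm^\Cc$, where $\Cc$ is flat and every $RM$ is soft. Take a small morphism $f:\ Y\to X$, and write $f=f_1f_2$ with $f_1$ and $f_2$ small. Let $F\to UX$ be an epimorphism from a free $A$-module, and let $\rho:\ X\to RUX$ be the coaction. The epimorphism $RF\to RUX$ has a soft kernel, so $\rho f_1$ lifts to $RF$. Now $RF$ is the direct limit of the $RF'$, with $F'$ spanned by a finite part of a basis of $F$. By Lemma~\ref{le:comp}(1), $\rho f$ lifts to some $RF'$. By adjunction, $Uf$ factors through $F'$.
\end{proof}

\begin{theorem}\label{th:main}
Let $k$ be a field. For a Grothendieck category $\Gg$, the following assertions are equivalent.
\begin{enumerate}
\item $\Gg\simeq\Mm^\Cc$, for some flat Galois coring $(\Cc,\Sigma)$;
\item $\Gg$ satisfies AB6 and has a Roos class.
\end{enumerate}
The implication $1)\Rightarrow2)$ holds over every commutative ring $k$.
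\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$. AB6 holds by Proposition~\ref{pr:nec}. By Proposition~\ref{pr:struct}, $\Sigma$ is a generator, so Lemmas~\ref{le:null} and \ref{le:class} provide a Roos class.

$\ul{2)\Rightarrow1)}$. Take $\Cc$ as in Proposition~\ref{pr:real}. Consider the generator $\Sigma=\bigoplus_{Q\in\Aa}Q$ and the ideal $J$ of its small endomorphisms. The elements of $J$ have finite rank. Every $Q\in\Aa$ is a direct summand of $\Sigma$, so the two parts of Lemma~\ref{le:int} give $J\Sigma=\Sigma$ and $J^2=J$. Thus $\Sigma$ is firm, and we apply Proposition~\ref{pr:struct}.
\end{proof}

\begin{corollary}\label{co:sheaves}
The sheaves of vector spaces on a locally compact Hausdorff space form the category of comodules over a flat Galois coring.
\end{corollary}

\begin{proof}
Let $\Ss$ be the class of c-soft sheaves, that is, sheaves whose sections over compact sets extend to global sections. We use the following standard facts \cite[Ch.~III]{Iv}. The class $\Ss$ contains the injective sheaves and is closed under extensions, cokernels of monomorphisms and direct limits. For compact $K$, the functor $N\mapsto N(K)$ preserves direct limits, and is exact on short exact sequences with first term in $\Ss$. Every section over $K$ extends to a neighbourhood of $K$.

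The stalk of $\prod_iN_i$ at a point is $\varinjlim_K\prod_iN_i(K)$, where $K$ runs over the compact neighbourhoods of the point. This formula shows that AB6 holds and that $\Ss$ is acyclic. If all $N_i$ are in $\Ss$, then we can extend a section of $\prod_iN_i$ over a compact set as follows: first extend it to a compact neighbourhood, and then extend each component to the whole space. So $\Ss$ is a Roos class.
\end{proof}

\begin{remark}\label{re:zero}
The proof of Lemma~\ref{le:int} only uses that $\Ss$ is acyclic and closed under extensions, products and direct limits. It therefore applies to $\Ss=\{0\}$, in every category satisfying AB6. Let $\Cc$ be any coring over a von Neumann regular ring $A$. Every $A$-module is a direct limit of modules $A^n$, so $RUX$ is a direct limit of comodules $R(A^n)$. Hence small morphisms in $\Mm^\Cc$ have finite rank. The proof of Theorem~\ref{th:main} now shows that $\Cc$ itself is a flat Galois coring, for a suitable $\Sigma$.
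\end{remark}

\section{Comatrix corings and descent data}\label{se:5}
In this Section, $k$ is a field. An object $G\in\Gg$ is \emph{of type} $\FP$ if the functors $\Ext^n(G,\bullet)$, $n\geq0$, preserve direct limits. Such objects are finitely presented, so their isomorphism classes form a set.

\begin{theorem}\label{th:fp}
For a Grothendieck category $\Gg$, the following assertions are equivalent.
\begin{enumerate}
\item $\Gg\simeq\Mm^\Cc$, for some flat Galois coring $(\Cc,\Sigma)$ in which $\Sigma$ is a direct sum of objects of $\Mm^\Cc_{\rm fgp}$;
\item $\Gg$ is generated by objects of type $\FP$.
\end{enumerate}
In this case, $\Cc$ can be chosen in such a way that $\Mm^\Cc_{\rm fgp}$ consists precisely of the objects of type $\FP$.
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$. Lemma~\ref{le:null}, with $J=T$, shows that every object of $\Mm^\Cc_{\rm fgp}$ is of type $\FP$. These objects generate $\Mm^\Cc$, by Proposition~\ref{pr:struct}.

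$\ul{2)\Rightarrow1)}$. Let $(G_i)$ represent all objects of type $\FP$. The functors $\Hom(G_i,\bullet)$ preserve products and direct limits, and together they reflect isomorphisms. Hence $\Gg$ satisfies AB6. We apply Lemma~\ref{le:class} to $\Sigma=\bigoplus_iG_i$ and the ideal generated by the projections onto the $G_i$. It shows that
$$\Ss=\{N~|~\Ext^n(G_i,N)=0~\text{for all}~i~\text{and all}~n\geq1\}$$
is a Roos class. If $(Y_j)$ is a cover of $G_i$, then $\varinjlim Y_j\to G_i$ has a section, and this section factors through some $Y_j$. So the identity of $G_i$ is small. For $\Cc$ as in Proposition~\ref{pr:real}, it has finite rank, which means that $G_i\in\Mm^\Cc_{\rm fgp}$. Thus $\Sigma$ is a firm generator, and Proposition~\ref{pr:struct} applies.
\end{proof}

For a single generator, we obtain the converse of the Structure Theorem in the form of \cite[Theorem 3.8]{CDV}.

\begin{theorem}\label{th:descent}
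For an object $G$ of a Grothendieck category $\Gg$, the following assertions are equivalent.
\begin{enumerate}
\item $G$ is a generator of type $\FP$;
\item there are a flat Galois coring $(\Cc,\Sigma)$ with $\Sigma\in\Mm^\Cc_{\rm fgp}$ and an equivalence $\Gg\simeq\Mm^\Cc$ sending $G$ to $\Sigma$;
\item there are an algebra morphism $B\to D$, with $D$ flat as a left $B$-module, and an equivalence of $\Gg$ with the category $\Mm^{D\ot_BD}$ of descent data, sending $G$ to $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$ follows from Theorem~\ref{th:fp} and Proposition~\ref{pr:struct}.

$\ul{2)\Rightarrow3)}$. Put $B=\End^\Cc(\Sigma)$ and $D=\End_A(\Sigma)$. The functor
$$U'=\Hom_A(\Sigma,\bullet):\ \Mm^\Cc\to\Mm_D$$
is exact and preserves direct sums, so it has a right adjoint $R'$. It is faithful, because $\Sigma$ is a generator. For $M\in\Mm_D$, we have natural isomorphisms of right $B$-modules
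$$\Hom^\Cc(\Sigma,R'M)\cong\Hom_D(D,M)\cong M.$$
The Gabriel--Popescu Theorem gives $R'M\cong M\ot_B\Sigma$, so $R'$ preserves colimits. By Lemma~\ref{le:beck}, $\Gg\simeq\Mm^{\Cc'}$ for a flat $D$-coring $\Cc'$. Here $G$ corresponds to the comodule $D$, which is thus a generator with endomorphism ring $B$. By Proposition~\ref{pr:struct}, $D$ is flat over $B$ and $\Cc'\cong D\ot_BD$.

$\ul{3)\Rightarrow1)}$. The coring $D\ot_BD$ is flat, so $D$ is of type $\FP$ by Lemma~\ref{le:null}. Since $D$ is flat over $B$, the evaluation $\Hom^{D\ot_BD}(D,N)\ot_BD\to N$ is bijective for every descent datum $N$, see \cite[Proposition 2.4]{CDV}. Hence $D$ is a generator.
\end{proof}

\begin{corollary}\label{co:coh}
Every locally coherent Grothendieck category over a field is the category of comodules over a flat Galois coring $(\Cc,\Sigma)$, with $\Sigma$ a direct sum of objects of $\Mm^\Cc_{\rm fgp}$. Every small abelian category over a field is equivalent to $\Mm^\Cc_{\rm fgp}$ for such a coring.
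\end{corollary}

\begin{proof}
In a locally coherent category, the objects of type $\FP$ are exactly the finitely presented ones, see \cite{BGP}. A small abelian category is the category of finitely presented objects of its ind-completion, which is locally coherent.
\end{proof}

This covers all locally noetherian categories over $k$. Examples are the quasi-coherent sheaves on a noetherian $k$-scheme, separated or not, and the category of graded modules modulo torsion over a right noetherian connected graded algebra, studied in \cite{AZ}.

\section{Counterexamples}\label{se:6}
Let $k$ be a field, and consider the commutative algebra $A=k\oplus\mm$, where $\mm^2=0$ and $\mm$ has an infinite basis $v_0,v_1,\dots$. We write $k$ for the module $A/\mm$.

\begin{lemma}\label{le:k}
The $A$-module $k$ is a direct summand of a direct limit $E$ of injective $A$-modules.
\end{lemma}

\begin{proof}
Embed the direct system $A/(v_0,\dots,v_n)$, whose limit is $k$, in a direct system of injective modules $E_n$ with limit $E$. Let $e_n\in E_n$ and $e\in E$ be the images of $1$. Since $e_n\mm\neq0$ and $\mm^2=0$, we have $e_n\notin E_n\mm$ for all $n$. Hence $e\notin E\mm$, and there is a linear form on $E/E\mm$ with value $1$ at $e$. It splits the inclusion $k\cong eA\subset E$.
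\end{proof}

Let $\Cc$ be the free $A$-module with basis $g,y,x_0,x_1,\dots$. We put $\varepsilon(g)=1$, $\varepsilon(y)=\varepsilon(x_i)=0$, and
$$\Delta(g)=g\ot g,\qquad\Delta(y)=g\ot y+y\ot g,$$
$$\Delta(x_i)=g\ot x_i+x_i\ot g+v_0\,y\ot x_{i+1}.$$
The two iterated coproducts of $x_i$ differ by $v_0^2\,y\ot y\ot x_{i+2}=0$. So $\Cc$ is an $A$-coalgebra, and in particular a flat coring.

\begin{proposition}\label{pr:ex1}
The category $\Mm^\Cc$ has no Roos class. Hence it is not equivalent to the category of comodules over a flat Galois coring, over any ring.
\end{proposition}

\begin{proof}
Write the coaction of a comodule $F$ as
$$\rho(m)=m\ot g+b(m)\ot y+\sum_ia_i(m)\ot x_i.$$
The maps $b$ and $a_i$ are $A$-linear, and for each $m$ almost all $a_i(m)$ are zero. Coassociativity gives $b^2=0$ and $ba_{i+1}(m)=a_i(m)v_0$.

Assume that $\Tor_1^A(F,k)=0$. Then $(F/F\mm)\ot_k\mm\to F$ is injective. We claim that $a_i(m)\in b(F)+F\mm$ for all $i$. This is clear for large $i$. If $a_{i+1}(m)=b(z)+\sum_jz_jv_j$, then
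$$a_i(m)v_0=\sum_jb(z_j)v_j,$$
so $a_i(m)-b(z_0)\in F\mm$. The claim follows by descending induction.

Let $X=kp\oplus kq$ be the comodule with $X\mm=0$ and
$$\rho(p)=p\ot g+q\ot x_0,\qquad\rho(q)=q\ot g.$$
Here $b(X)+X\mm=0$. By the claim, the image of any colinear map $F\to X$, with $F$ as above, is annihilated by $a_0$. It is thus contained in $kq$.

Suppose now that $\Ss$ is a Roos class. For $E$ as in Lemma~\ref{le:k}, $RE$ is a direct limit of injective comodules, so $RE\in\Ss$. If $f$ is small, then Lemma~\ref{le:comp}(3) and \eqref{eq:ext} give $\Ext^1_A(Uf,E)=0$, and hence $\Ext^1_A(Uf,k)=0$. Since $\Ext^1_A(\bullet,k)$ is the $k$-dual of $\Tor_1^A(\bullet,k)$, we find that $\Tor_1^A(Uf,k)=0$.

Take a small morphism $P_0\to X$. By repeated use of Lemma~\ref{le:int}(2), we obtain small morphisms $P_0\to P_1\to P_2\to\cdots$ with compatible small morphisms $P_n\to X$. Then $F=\varinjlim P_n$ satisfies $\Tor_1^A(F,k)=0$, and $P_0\to X$ factors through $F$. So the image of every small morphism to $X$ is contained in $kq$. This contradicts Lemma~\ref{le:int}(1).
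\end{proof}

The proof also shows that $X$ is not a quotient of an $A$-flat comodule. By a result of Positselski \cite[Lemma 1.1.3]{Po}, this cannot happen for a left and right flat coring over a ring of finite weak dimension.

Locally finitely presented categories satisfy AB6, by the argument in the proof of Theorem~\ref{th:fp}. The next example therefore shows that the Godement functor cannot be omitted from Theorem~\ref{th:flat}.

\begin{proposition}\label{pr:ex2}
Over every field, there is a locally finitely presented Grothendieck category that is not equivalent to the category of comodules over a flat coring.
\end{proposition}

\begin{proof}
Put $Q=A/v_0A$ and $LM=\bigoplus_{n\geq1}\Hom_A(Q,M)$. The functor $L:\ \Mm_A\to\Mm_k$ is left exact and preserves direct limits. Let $\Gg$ be the category of triples $(Z,M,\varphi)$, where $Z\in\Mm_k$, $M\in\Mm_A$ and $\varphi:\ Z\to LM$ is linear. It is abelian, with kernels and colimits computed on $Z$ and $M$ separately.

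The object $(0,A,0)$ represents $(Z,M,\varphi)\mapsto M$. Let $\iota_n:\ k\to L(Q^n)$ send $1$ to the sequence of the $n$ inclusions $Q\to Q^n$, followed by zeros. Then $(k,Q^n,\iota_n)$ represents the space of all $z\in Z$ such that $\varphi(z)$ is supported on the first $n$ summands. These objects are finitely presented and generate $\Gg$. So $\Gg$ is a locally finitely presented Grothendieck category.

The functors $i_*Z=(Z,0,0)$ and $j_*M=(LM,M,1)$ are right adjoint to the two exact projections. Hence they preserve products and injective objects. For $E$ as in Lemma~\ref{le:k}, it follows that $j_*E$ is a direct limit of injective objects. Moreover $D=\Ext^1_A(Q,E)$ is nonzero, since it contains $\Ext^1_A(Q,k)\neq0$.

Let $I^\bullet$ be an injective resolution of $E$. The complex of injective objects $j_*I^\bullet$ has $H^0=j_*E$ and $H^1=i_*(\bigoplus_nD)$. Consider the product of countably many copies of this complex, which is $j_*(\prod_mI^\bullet)$. The hypercohomology spectral sequence gives an exact sequence
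$$i_*\Bigl(\bigoplus_n\prod_mD\Bigr)\longrightarrow i_*\Bigl(\prod_m\bigoplus_nD\Bigr)\longrightarrow{\prod_m}^{(2)}j_*E.$$
The first map is the canonical one, and it is not surjective. So the last term is nonzero, and the result follows from Proposition~\ref{pr:nec}(3).
\end{proof}

Finally, we show that the ground field cannot be replaced by $\ZZ$ in Theorems~\ref{th:main} and \ref{th:fp}. The category below is locally finite, so it is generated by objects of type $\FP$, satisfies AB6 and has a Roos class.

\begin{proposition}\label{pr:ex3}
Let $p$ be a prime. The category $\Gg$ of abelian $p$-groups is not equivalent to $\Mm^\Cc$ for any coring $\Cc$, flat or not, over any ring.
\end{proposition}

\begin{proof}
Suppose that it is. Then $R$ is an exact functor from a module category to $\Gg$ that preserves products, and $\ZZ/p^\infty$ embeds in $N=RM$ for some module $M$. Write $N[p^n]$ for the kernel of $p^n$ on $N$. The epimorphisms
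$$p^n:\ N[p^{n+1}]\to p^n\bigl(N[p^{n+1}]\bigr)\qquad(n\geq0)$$
are the images under $R$ of epimorphisms of modules, so their product in $\Gg$ is surjective. Products in $\Gg$ are the $p$-torsion subgroups of the cartesian products. Take $x\in\ZZ/p^\infty$ of order $p$. The constant sequence $(x)$ belongs to the product of the targets. The $n$-th component of any preimage has order $p^{n+1}$, so no preimage is a torsion element. This is a contradiction.
\end{proof}

\end{document}
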